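# Tight Bell inequalities with four binary settings on one side and optimal detection efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal detection efficiency of an asymmetric Bell test, in which Alice's detector is perfect and Bob's is not, for every number of settings and outcomes. If Alice has $K$ binary settings and Bob has $N$ settings, the threshold is exactly $1/\min(N,2^{K-1})$. The best value known so far was $1/\min(N,K)$. Four binary settings for Alice therefore allow an efficiency of 12.5%, compared with the 42.9% found by Brunner and Gisin and the 25% found later by Vértesi, Pironio and Brunner. The threshold is approached with explicit tight Bell inequalities, and no no-signaling correlation does better. We also show that Bob's number of settings and the dimension in our construction are the smallest possible.

---

The tight Bell inequalities, that is, the facets of the local polytope, are now well understood for few binary settings. Write $KN22$ for the case where Alice has $K$ and Bob has $N$ two-outcome settings. Collins and Gisin treated the cases 3322 and 4322 [1]. Brunner and Gisin gave 26 inequalities for the case 4422 [2], and the full list of 175 classes was found later [3,4]. More recently it was shown that a tight inequality involves at most $2^K-K$ of Bob's settings, and that this bound is attained [5,6].

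It is less clear how much loss these inequalities can tolerate. Consider an atom-photon experiment, in which Alice always detects the atom and Bob detects the photon with probability $\eta$. The CHSH inequality requires $\eta>1/2$, and $I_{3322}$ lowers this to about 43% with qubits [7,8]. The best inequality of Ref. [2] gives about 42.9%, and that paper ends by asking whether a much more efficient one exists. Vértesi, Pironio and Brunner then reached $1/K$ in the case $KK22$, using $K$-dimensional systems [9]. This is optimal when Bob also has $K$ settings [10]. To our knowledge it is also the best known value for $K$ binary settings on Alice's side, however many settings Bob has.

Here we solve the problem in general. Let Alice have $K\ge2$ settings $x$, with $2\le k_1\le\dots\le k_K$ outcomes. Let Bob have $N\ge 2$ settings $y$, each with at least two outcomes, and with efficiencies $\eta_1\ge\dots\ge\eta_N$. An ideal correlation $P$ is observed as

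$$
P'(v,b|x,y)=\eta_yP(v,b|x,y),\qquad P'(v,\varnothing|x,y)=(1-\eta_y)P(v|x), \tag{1}
$$

where $\varnothing$ means no detection. Define

$$
m=k_2k_3\cdots k_K,\qquad n=\min(N,m).
$$

**Theorem 1.**

(i) *If $\eta_1+\dots+\eta_n>1$, then projective measurements on a pure state in $\mathbb C^n\otimes\mathbb C^n$ violate a tight Bell inequality, even if Bob records $\varnothing$ as the outcome 0.*

(ii) *If $\eta_1+\dots+\eta_n\le1$, then $P'$ is local for every no-signaling $P$, even if $\varnothing$ is kept as a separate outcome.*

For equal efficiencies the threshold is thus $1/n$. For binary settings $m=2^{K-1}$, so the threshold can decrease exponentially with the number of Alice's settings. Table 1 shows the first cases.

| $K$ | Previous best [9] | $N$ and dimension | $\eta_A=1$ (optimal) | $\eta_A=0.99$ | $\eta_A=0.98$ |
|---|---|---|---|---|---|
| 2 | $1/2$ | 2 | $1/2$ | 0.5026 | 0.5052 |
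| 3 | $1/3$ | 4 | $1/4$ | 0.2576 | 0.2659 |
| 4 | $1/4$ | 8 | $1/8$ | 0.1392 | 0.1574 |

*Table 1. Efficiency of Bob's detector above which a violation is possible, when Alice has $K$ binary settings and efficiency $\eta_A$. The second column refers to $\eta_A=1$. The last two columns are sufficient values, rounded up from Eq. (11).*

We first describe the inequalities. Label the outcomes of Alice's setting $x$ by $0,\dots,k_x-1$. There are $m$ strings $(a_2,\dots,a_K)$. Partition them into $n$ nonempty boxes

$$
C_y=C_{y,2}\times\dots\times C_{y,K},\qquad y=1,\dots,n .
$$

This is possible for every $2\le n\le m$, since a box with more than one element can be cut into two boxes. With $A_x$ and $B_y\in\{0,1\}$ denoting the outcomes, define

$$
I\equiv\sum_{y=1}^n\Big[P(A_1=1,B_y=1)-\sum_{x=2}^KP(A_x\notin C_{y,x},\,B_y=1)\Big]-P(A_1=1)\le0 . \tag{2}
$$

Some members of this family are known. For two binary settings, (2) is CHSH. For $K=2$, $k_1=2$ and $k_2=n$, it is the facet found by Pironio [11]. For three binary settings and $n=4$, it reads

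$$
\begin{array}{r|rrrr} & -2&-1&-1&0\\\hline -1&1&1&1&1\\ 0&1&1&-1&-1\\ 0&1&-1&1&-1\end{array}\le0 ,
$$

which is $I^1_{4322}$ of Refs. [1,2] with the parties exchanged. In such tables the top row multiplies $P(B_y=1)$, the left column multiplies $P(A_x=1)$, and the body multiplies $P(A_x=B_y=1)$. Members with four binary settings for Alice are listed in Appendix A.

Let us prove that (2) is valid and tight. A deterministic strategy consists of a string $a=(a_1,\dots,a_K)$ and bits $b_y$. Put $D_y=\{1\}\times C_y$, and let $\nu_y(a)$ count the coordinates of $a$ that lie outside the corresponding factor of $D_y$. Then

$$
I=\sum_y b_y\,\big(1-\nu_y(a)\big)-[a_1=1],
$$

where $[\,\cdot\,]$ is the indicator of a condition. The coefficient of $b_y$ equals 1 on $D_y$ and is at most 0 elsewhere. The boxes $D_y$ partition the strings with $a_1=1$, so $I\le0$. For every $a$, equality holds for the choice $b_y=[a\in D_y]$.

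To prove tightness, we show that every Bell expression $J$ vanishing on all saturating strategies is a multiple of $I$. We can write

$$
J=\sum_yb_yf_y(a)-f_0(a),
$$

where each $f_y$, including $f_0$, is additive: it is a sum of functions of single coordinates $a_x$.

If $\nu_y(a)=1$, then $b_y$ can be flipped without changing $I$. Hence $f_y(a)=0$ whenever $\nu_y(a)=1$. Since $n\ge2$, at least two factors of $D_y$ are proper subsets of their outcome sets. We can therefore vary any coordinate within its factor while exactly one other coordinate lies outside its own. This leaves $f_y$ equal to zero, so by additivity $f_y$ is a constant $c_y$ on $D_y$. Moving any one coordinate out of its factor changes $f_y$ from $c_y$ to 0. Additivity then gives $f_y=c_y(1-\nu_y)$.

The saturating choice $b_y=[a\in D_y]$ now yields $f_0(a)=\sum_yc_y[a\in D_y]$. This additive function vanishes whenever $a_1=0$, so it does not depend on $a_2,\dots,a_K$. All the $c_y$ are therefore equal, and $J=c_1I$. If Bob has further settings or outcomes, we ignore the former and merge the latter with 0. This preserves tightness [12].

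*Quantum violation.* We now prove part (i). The strategy uses the weakly entangled states of Ref. [9], and makes the unwanted probabilities vanish as in the arguments of Eberhard and Hardy [13,14].

Choose numbers $q_y>0$ with $\sum_yq_y=1$, and let $0<\epsilon<1$. In $\mathbb C^n$ define

$$
|u\rangle=\sum_y\sqrt{q_y}\,|y\rangle,\qquad M=\mathbb 1-(1-\epsilon)|u\rangle\langle u| .
$$

The matrix $M$ is real, symmetric and invertible. The shared state is

$$
|\psi\rangle=\frac1{\sqrt Z}\sum_y|y\rangle\otimes M|y\rangle,\qquad Z=n-1+\epsilon^2 . \tag{3}
$$

The measurements are as follows.

- For $x=1$, Alice outputs 1 on $|u\rangle$ and 0 on its orthogonal complement.
- For $x\ge2$, she measures in the basis $\{|y\rangle\}$. On finding $y$, she outputs a fixed element of $C_{y,x}$.
- For setting $y$, Bob outputs 1 on the unit vector $|\beta_y\rangle\propto M^{-1}|y\rangle$ and 0 on its orthogonal complement.

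Alice's last $K-1$ measurements commute in this strategy, although inequality (2) does not assume that they do.

When Bob obtains 1, Alice is left with

$$
(\mathbb 1\otimes\langle\beta_y|)|\psi\rangle=\frac{|y\rangle}{\sqrt Z\,\|M^{-1}|y\rangle\|},\qquad \|M^{-1}|y\rangle\|^2=\frac{q_y}{\epsilon^2}+1-q_y .
$$

Her state is exactly $|y\rangle$, so every term $P(A_x\notin C_{y,x},B_y=1)$ vanishes. Before losses, the other probabilities are

$$
P(B_y=1)=\frac{\epsilon^2/Z}{q_y+\epsilon^2(1-q_y)},\qquad P(A_1=1,B_y=1)=q_yP(B_y=1),\qquad P(A_1=1)=\frac{\epsilon^2}{Z}. \tag{4}
$$

The last equality follows from $M|u\rangle=\epsilon|u\rangle$. If Bob records $\varnothing$ as 0, we obtain

$$
I=\frac{\epsilon^2}{Z}\left[\sum_{y=1}^n\frac{\eta_y\,q_y}{q_y+\epsilon^2(1-q_y)}-1\right]. \tag{5}
$$

As $\epsilon\to0$, the bracket tends to $\eta_1+\dots+\eta_n-1$. This proves (i). For equal efficiencies and $q_y=1/n$, the strategy gives a violation exactly when

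$$
\eta>\frac{1+(n-1)\epsilon^2}{n}.
$$

*Asymmetric detection loophole.* We turn to part (ii). As in Fine's approach [11,15], we work with joint distributions of all of Alice's outcomes. For each $y$, let $\pi_y(a,b)$ be a probability distribution such that

$$
\sum_{a:\,a_x=v}\pi_y(a,b)=P(v,b|x,y)\qquad\text{for all }x,v,b. \tag{6}
$$

Such a distribution exists for every no-signaling $P$. One can take $\pi_y(a,b)=P(b|y)\prod_xP(a_x|b,x,y)$, set to zero when $P(b|y)=0$. Define

$$
\mu_y(a)=\sum_b\pi_y(a,b),\qquad \omega(a)=\max_y\eta_y\,\mu_y(a).
$$

**Lemma.** *The correlation $P'$ is local if*

$$
\sum_{a:\,a_x=v}\omega(a)\le P(v|x)\qquad\text{for all }x,v. \tag{7}
$$

*Proof.* Let $r(v|x)\ge0$ be the right side of (7) minus the left side. The sum $r=\sum_vr(v|x)=1-\sum_a\omega(a)$ does not depend on $x$.

With probability $\omega(a)$, the hidden variable is the string $a$. Alice then outputs $a_x$. Bob outputs $b$ with probability $\eta_y\pi_y(a,b)/\omega(a)$, and outputs $\varnothing$ otherwise. His detection probabilities sum to at most 1, by the definition of $\omega$.

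With the remaining probability $r$, Bob outputs $\varnothing$ and Alice outputs $v$ with probability $r(v|x)/r$.

By (6), this model gives $\eta_yP(v,b|x,y)$ for every $b\ne\varnothing$. Alice's marginal is $P(v|x)$ by construction. These two facts determine the probabilities involving $\varnothing$, which therefore agree with (1). ∎

Now fix $x$ and $v$. There are $\prod_{x'\ne x}k_{x'}\le m$ strings with $a_x=v$. For each of them, choose a setting $y$ that attains the maximum defining $\omega(a)$. The set $Y$ of chosen settings has at most $\min(N,m)=n$ elements. Hence

$$
\sum_{a:\,a_x=v}\omega(a)\le\sum_{y\in Y}\eta_y\sum_{a:\,a_x=v}\mu_y(a)=P(v|x)\sum_{y\in Y}\eta_y\le P(v|x)\,(\eta_1+\dots+\eta_n).
$$

Under the hypothesis of (ii), this gives (7). The proof of Theorem 1 is complete.

*Dimension.* Theorem 1 shows that Bob needs $m$ settings to approach the efficiency $1/m$. The next result shows that dimension $m$ is needed too, whatever Bell inequality is used.

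**Theorem 2.** *Suppose that Alice's system has dimension $d$ and that all of Bob's settings have efficiency $\eta$. For any state, any POVMs and any $N$, the correlation $P'$ is local whenever $\eta\le1/G$, where*

$$
G=\min\left\{\binom{K+d-2}{d-1},\ \ m-\frac{m-d}{4d}\right\}. \tag{8}
$$

*Proof.* Let $E_{v|x}$ be Alice's POVM elements. Decompose her unnormalized state, given Bob's setting $y$ and outcome $b$, into pure states as $\sum_jp_{ybj}|\phi_{ybj}\rangle\langle\phi_{ybj}|$. The distribution

$$
\pi_y(a,b)=\sum_jp_{ybj}\prod_x\langle\phi_{ybj}|E_{a_x|x}|\phi_{ybj}\rangle
$$

satisfies (6). Fix $x$ and $v$. For each of the $s\le m$ strings with $a_x=v$, define

$$
g_a=\max_{\|\phi\|=1}\ \prod_{x'\ne x}\langle\phi|E_{a_{x'}|x'}|\phi\rangle .
$$

Then $\mu_y(a)\le g_aP(v|x)$ for every $y$. By the Lemma, it suffices to prove $\sum_ag_a\le G$.

Let $\Pi$ project onto the symmetric subspace of $(\mathbb C^d)^{\otimes(K-1)}$. Since $|\phi\rangle\langle\phi|^{\otimes(K-1)}\le\Pi$, we have

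$$
\sum_ag_a\le\sum_a\mathrm{Tr}\Big(\Pi\bigotimes_{x'\ne x}E_{a_{x'}|x'}\Big)=\mathrm{Tr}\,\Pi=\binom{K+d-2}{d-1}. \tag{9}
$$

For the second bound, let $\phi_a$ attain $g_a$, and put $\delta_a=1-g_a$ and $\delta=\sum_a\delta_a$. Two distinct strings $a,a'$ differ at some $x'\ne x$. The operator $E=E_{a_{x'}|x'}$ satisfies $\langle\phi_a|\mathbb 1-E|\phi_a\rangle\le\delta_a$ and $\langle\phi_{a'}|E|\phi_{a'}\rangle\le\delta_{a'}$. Since $0\le E\le\mathbb 1$,

$$
|\langle\phi_a|\phi_{a'}\rangle|\le\|(\mathbb 1-E)\phi_a\|+\|E\phi_{a'}\|\le\sqrt{\delta_a}+\sqrt{\delta_{a'}} .
$$

The Gram matrix $\Gamma$ of the vectors $\phi_a$ has trace $s$ and rank at most $d$. Therefore

$$
\frac{s^2}{d}\le\mathrm{Tr}\,\Gamma^2\le s+2\sum_{a\ne a'}(\delta_a+\delta_{a'})\le s+4s\delta . \tag{10}
$$

It follows that $\sum_ag_a=s-\delta\le s-(s-d)/(4d)$. The last expression increases with $s$, and $s\le m$. ∎

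For $d<m$, the second entry of (8) keeps the threshold strictly above $1/m$. Approaching 12.5% with four binary settings thus requires eight levels, the number used in (3). For $K=2$ the first entry of (8) equals $d$. Combining this with Theorem 1, the exact threshold with two settings for Alice, in dimension $d\ge2$, is $1/\min(N,k_2,d)$.

*Losses on both sides.* Take binary settings and $n=m=2^{K-1}$, so that Bob's settings are the strings $y\in\{0,1\}^{K-1}$. Let Alice have efficiency $\eta_A$ and record a missed detection as 0.

Given $B_y=1$, her outcome for $x\ge2$ disagrees with $y$ only if the corresponding bit is 1 and her detector fails. Writing $|y|$ for the number of ones in $y$, Eq. (4) gives

$$
\lim_{\epsilon\to0}\frac{Z}{\epsilon^2}\,I=\eta\Big[m\,\eta_A-(1-\eta_A)\sum_y\frac{|y|}{q_y}\Big]-\eta_A .
$$

Let $q_y$ tend to the distribution proportional to $\sqrt{|y|}$. A violation is then possible whenever

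$$
\eta\Big[2^{K-1}-\frac{1-\eta_A}{\eta_A}\,S_K\Big]>1,\qquad S_K=\Big(\sum_y\sqrt{|y|}\Big)^2 . \tag{11}
$$

Here $S_2=1$, $S_3=(2+\sqrt2)^2$ and $S_4=(3+3\sqrt2+\sqrt3)^2$. For $K=2$ and $\eta_A=\eta$, this recovers Eberhard's value $2/3$ [13]. For $K=4$, Bob's efficiency can be below 25% as soon as $\eta_A\ge0.953$.

*Resistance to noise.* The violation near the threshold is small. For example, take $K=4$, $n=8$, $q_y=1/8$, $\eta_A=1$ and $\eta=\epsilon=1/5$. Equation (5) gives $I=1/704$, while the maximally mixed state gives $I=-2/5$. This test tolerates about 0.35% of white noise.

An exponential decrease, at a slower rate, survives a constant amount of noise if Bob may have many outcomes. To see this we use parallel CHSH tests, which were considered for the detection loophole in Ref. [16]. Let the parties share $L$ maximally entangled qubit pairs, mixed globally with white noise at visibility $w$. Alice chooses one pair and one of its two CHSH settings, so $K=2L$. She answers at random when her detector fails. Bob chooses $y\in\{0,1\}^L$ and measures all his qubits, obtaining the whole outcome with probability $\eta$. All settings are uniformly distributed.

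Given a detection by Bob, the CHSH game on Alice's pair is lost with probability $f/2$, where $f=1-w\eta_A/\sqrt2$. Assume $w\eta_A>1/\sqrt2$, so that $f<1/2$.

In a deterministic local model, the hidden variable $\lambda$ fixes the parity $z_i$ of Alice's two answers on pair $i$. If $y_i\ne z_i$, one of her two settings on that pair loses. So, given a detection, the mean fraction of indices with $y_i\neq z_i$ is at most $f$. Subadditivity and concavity of entropy give $H(y|\lambda,\text{detection})\le LH_2(f)$, where $H_2$ is the binary entropy.

On the other hand, conditioning on detection multiplies the joint distribution of $(y,\lambda)$ by at most $1/\eta$. The relative entropy of the conditioned distribution to the original one is therefore at most $\log_2(1/\eta)$, and it is at least $L-H(y|\lambda,\text{detection})$. Hence no local model exists when

$$
\eta>2^{-K\,[1-H_2(f)]/2}.
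$$

We do not claim that this exponent is optimal.

*Conclusion.* We have found the exact detection threshold of every bipartite Bell scenario in which one detector is perfect. Quantum correlations approach the no-signaling limit, and they do so with tight inequalities. With $K$ binary settings on the efficient side, the limit is $2^{1-K}$. In particular, $I^1_{4322}$, which performs poorly on qubits [2], is optimal for three settings and tolerates any efficiency above 25%. Its four-setting analogue tolerates any efficiency above 12.5%.

These results do not improve the two-qubit thresholds, nor the value 61.8% obtained in Ref. [9] for two equally inefficient detectors and four binary settings. It would be interesting to know the optimal trade-off between the two efficiencies, for which (11) is only a sufficient condition.

## Appendix A: optimal $4N22$ Bell inequalities

The following are instances of (2) for $N=5,6,7,8$. Each is tight and has asymmetric threshold exactly $1/N$. The last is optimal for every $N\ge8$.

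$$
\begin{array}{r|rrrrr} &-3&-2&-1&-1&0\\\hline -1&1&1&1&1&1\\ 0&1&1&1&-1&-1\\ 0&1&1&-1&1&-1\\ 0&1&-1&0&0&0\end{array}\le0
$$

$$
\begin{array}{r|rrrrrr} &-3&-2&-2&-1&-1&0\\\hline -1&1&1&1&1&1&1\\ 0&1&1&1&1&-1&-1\\ 0&1&1&-1&-1&1&-1\\ 0&1&-1&1&-1&0&0\end{array}\le0
$$

$$
\begin{array}{r|rrrrrrr} &-3&-2&-2&-1&-2&-1&0\\\hline -1&1&1&1&1&1&1&1\\ 0&1&1&1&1&-1&-1&-1\\ 0&1&1&-1&-1&1&1&-1\\ 0&1&-1&1&-1&1&-1&0\end{array}\le0
$$

$$
\begin{array}{r|rrrrrrrr} &-3&-2&-2&-1&-2&-1&-1&0\\\hline -1&1&1&1&1&1&1&1&1\\ 0&1&1&1&1&-1&-1&-1&-1\\ 0&1&1&-1&-1&1&1&-1&-1\\ 0&1&-1&1&-1&1&-1&1&-1\end{array}\le0
$$
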